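\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{example}{Example}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\g{\mathfrak g}
\def\cc{\mathfrak c}
\def\ft{\mathfrak t}
\def\fl{\mathfrak l}
\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\V{\mathsf V}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\Aut{\operatorname{Aut}}
\def\ad{\operatorname{ad}}
\def\val{\operatorname{val}}
\def\la{\langle}
\def\ra{\rangle}
\newenvironment{pf}{\par\noindent\underline{Proof}\par\nobreak}{\qed\par\medskip}

\begin{document}

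\title{Birational Darboux coordinates on coadjoint orbits of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Babich, every coadjoint orbit of $\GL(N,\CC)$ carries birational Darboux coordinates. We determine the exceptional complex simple groups with the same property. They are $G_2$ and $E_6$.

Each of the groups $F_4$, $E_7$, $E_8$ has a nilpotent orbit which is not birationally symplectomorphic to any cotangent bundle, even after multiplication by a linear symplectic space.

The coordinates are obtained by an iteration which splits off one Heisenberg subgroup after another. The obstruction is a pair of points of a cubic threefold which cannot be joined by a rational Legendrian curve.

For individual orbits the question is reduced to the 38 nonzero birationally rigid orbits of the exceptional algebras. The answer is positive for 21 of them and negative for 5. The other 12 remain open.
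\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The simplest nilpotent orbit is a punctured plane whose opposite points are identified. Indeed, the nonzero nilpotent $2\times2$ matrices are
$$\begin{pmatrix}-ab&a^2\\-b^2&ab\end{pmatrix},\qquad (a,b)\neq(0,0),$$
and the Lie--Poisson--Kirillov--Kostant form is proportional to $db\wedge da$. The functions $a,b$ are defined on the orbit only up to a common sign. The sign is easy to remove: $q=a^2$ and $p=b/2a$ generate the field of rational functions on the orbit, and $dp\wedge dq=db\wedge da$.

A larger nilpotent orbit can be taken apart in a similar way. Each step splits off a linear symplectic space, and leaves a smaller symplectic manifold together with one more sign. The signs form a finite group acting on what is left. The existence of rational Darboux coordinates turns out to depend on this action.

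\vskip 2ex
In this article we prove the following.

\emph{All coadjoint orbits of $G_2$ and $E_6$ have birational Darboux coordinates. The nilpotent orbits $A_2+\tilde A_1$ of $F_4$, $A_4+A_1$ of $E_7$, and $2A_3$, $A_4+A_1$, $D_5(a_1)+A_2$ of $E_8$ have none. They are not even birationally symplectomorphic to cotangent bundles.}

The full statement is Theorem~\ref{main}. It decides all coadjoint orbits of $F_4$ except one and all those of $E_7$ except two. It falls short of a complete orbit-by-orbit classification: twelve nilpotent orbits, and the orbits birationally induced from them, are not decided here.

\vskip 2ex
Birational Darboux coordinates on all orbits of $\GL(N,\CC)$ were constructed by Babich \cite{B1}, after the diagonalizable case had been treated in \cite{BD}. For the orthogonal and symplectic groups the nilpotent orbits with Jordan blocks of sizes one and two were parameterized in \cite{B2}. Popov \cite{Po} proved that all adjoint orbits are rational varieties, so any obstruction has to involve the symplectic form.

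A related problem asks for canonical coordinates on the whole of $\g^*$ over the field of Casimir functions. It is the Poisson version of the Gelfand--Kirillov problem. Premet \cite{Pr} disproved the original conjecture for most types, and Gavrish \cite{Ga} showed that both versions hold in type $A$ only. These results concern a family of orbits over a non-closed field. They do not obstruct a single complex orbit, and in fact every semisimple orbit has birational Darboux coordinates. Jia \cite{Ji} studies the biregular question of whether an orbit closure is the affine closure of a cotangent bundle.

\vskip 2ex
Let us describe the method. The projection along an eigenspace used in \cite{B1} is a case of parabolic induction. For $\GL(N,\CC)$ its iteration ends at a point. For other groups it ends at a \emph{birationally rigid} nilpotent orbit, and a second kind of step is needed. We use a step along a long root. Its first application is the classical form of the decomposition in \cite{Pe}, and its iteration is a kind of reduction by stages, compare \cite{GJ}. We keep track of the finite group produced by the iteration.

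For the negative results we use the fact that the positions in a Darboux system generate commuting locally nilpotent flows, and that this property passes to leading terms. The same idea, together with a twist over $\CC(a,b)$, is used in \cite{Ga}. Here it shows that a cotangent structure on an orbit induces one on a transverse slice, and that the induced structure is stable under a finite abelian group. The slices are taken from the work of Fu, Juteau, Levy and Sommers \cite{FJLS1,FJLS2}. All five cases lead to one four-dimensional cone, where the contradiction comes from a Legendrian version of Manin's $R$-equivalence.

\section{Definitions and notations}

Let $G$ be a simply connected complex simple group. We identify $\g$ with $\g^*$ by an invariant form $\la\ ,\ \ra$ and write $gx$ for the adjoint action. The symplectic form on an orbit $\cO$ is $\omega_x([a,x],[b,x])=\la x,[a,b]\ra$.

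If a group $H$ acts on a symplectic manifold with equivariant moment map $\mu$, then the pull-back of $\omega$ under $(g,x)\mapsto gx$ is
\begin{equation}\label{pull}
\omega-d\la\mu(x),g^{-1}dg\ra .
\end{equation}
On an orbit $\mu(x)=x$. We shall often restrict (\ref{pull}) to submanifolds.

We write $X\approx X'$ if there is a birational symplectomorphism between $X$ and $X'$. We call $X$ \emph{standard} if $X\approx\CC^{2n}$, that is, if $X$ has birational Darboux coordinates. The cotangent bundle of a rational variety is standard.

Let a finite group $\Gamma$ act generically freely on $Y$. We use two forms of Hilbert's Theorem 90. If $\Gamma$ acts linearly on a vector space $U$, then $(Y\times U)/\Gamma$ is birational to $Y/\Gamma\times U$ (the no-name lemma). If $\Gamma\to H$ is a homomorphism to $H=\GL_m$ or $\Sp_{2m}$, then there is a rational map $u:Y\dashrightarrow H$ with $u(\gamma y)=\gamma u(y)$.

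Let $\cO$ be nilpotent, and let $(e,h,f)$ be an $\fsl_2$-triple with $e\in\overline\cO$. Denote the centralizer of the triple by $C(e)$ and its Lie algebra by $\cc(e)$. Put
$$\cS(e)=\overline\cO\cap(e+\g^f),\qquad X(e)=\cO\cap(e+\g^f).$$
Then $X(e)$ is a symplectic submanifold of $\cO$, possibly disconnected \cite{GG}. The action $\varepsilon*x=\varepsilon^2\,\varepsilon^{-h}x$ of $\CC^*$ contracts $\cS(e)$ to $e$, commutes with $C(e)$, and multiplies $\omega$ by $\varepsilon^2$.

Let $M$ be the cone of traceless $3\times3$ matrices of rank at most one. It is the closure of the minimal orbit of $\fsl_3$. The involution $\iota(x)=-x^T$ acts freely on $M\setminus0$. Let $\V\subset\SO_3$ be the group of diagonal matrices, a Klein four-group. It acts on $M$ by conjugation and commutes with $\iota$.

\vskip 2ex
We use the following published facts. Nilpotent orbits are labelled as in \cite{CM}.

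\smallskip
{\bf (A)} Let $P=LU$ be a parabolic subgroup, and let $\cO_\fl\subset\fl$ be a nilpotent orbit shifted by a central element. The orbit $\cO$ is \emph{birationally induced} from $\cO_\fl$ if the action map $G\times^P(\overline\cO_\fl+\fu)\to\g$ is birational onto $\overline\cO$. A nilpotent orbit is \emph{birationally rigid} if it is not birationally induced from a proper Levi subalgebra. Every orbit is birationally induced from a central shift of a birationally rigid orbit, which is unique up to conjugacy \cite[Theorem 4.4]{Lo}. We call the latter the \emph{rigid part} of $\cO$.

In type $A$ only the zero orbit is birationally rigid. In types $B,C,D$, consecutive parts of the partition of a birationally rigid orbit differ by at most one, and the smallest part is $1$ \cite{Na}. The nonzero birationally rigid orbits of the exceptional algebras are those in the following table, see \cite{Fu} and \cite[Proposition 3.8.3]{MM}. The division into columns anticipates Theorem~\ref{main}.

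\begin{center}\small
\begin{tabular}{c|p{3.9cm}|p{2.6cm}|p{4.2cm}}
&I&II&III\\ \hline
$G_2$&$A_1$, $\tilde A_1$&&\\ \hline
$F_4$&$A_1$, $\tilde A_1$, $A_1{+}\tilde A_1$&$A_2{+}\tilde A_1$&$\tilde A_2{+}A_1$\\ \hline
$E_6$&$A_1$, $3A_1$, $2A_2{+}A_1$&&\\ \hline
$E_7$&$A_1$, $2A_1$, $(3A_1)'$, $4A_1$, $A_2{+}A_1$, $A_2{+}2A_1$&$A_4{+}A_1$&$2A_2{+}A_1$, $(A_3{+}A_1)'$\\ \hline
$E_8$&$A_1$, $2A_1$, $3A_1$, $4A_1$, $A_2{+}A_1$, $A_2{+}2A_1$, $A_2{+}3A_1$&$2A_3$, $A_4{+}A_1$, $D_5(a_1){+}A_2$&$2A_2{+}A_1$, $A_3{+}A_1$, $2A_2{+}2A_1$, $A_3{+}2A_1$, $D_4(a_1){+}A_1$, $A_3{+}A_2{+}A_1$, $A_4{+}2A_1$, $A_4{+}A_3$, $A_5{+}A_1$
\end{tabular}
\end{center}

\smallskip
{\bf (B)} The following slices are described in \cite[Theorem 1.2 and the graphs]{FJLS1}. The proof of (B3) is in \cite{FJLS2}. In each pair the first label is that of $\cO$ and the second is that of $e$.
\begin{itemize}
\item[(B1)] For $(\tilde A_1,A_1)$ in $G_2$, the variety $X(e)$ is $\CC^2\setminus0$ with the natural action of $C(e)=\SL_2$.
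\item[(B2)] For $(2A_2+A_1,A_2+2A_1)$ in $E_6$, the analytic germ of $\cS(e)$ at $e$ is that of $\CC^4/\mu_3$. A generator of $\mu_3$ has eigenvalues $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$.
\item[(B3)] For $(A_4+A_1,A_3+A_2+A_1)$ in $E_7$, the germ is that of $M/\iota$.
\item[(B4)] For $(A_2+\tilde A_1,A_2)$ in $F_4$, and for $(2A_3,D_4(a_1)+A_2)$, $(A_4+A_1,D_4(a_1)+A_2)$, $(D_5(a_1)+A_2,D_4+A_2)$ in $E_8$, the slice has type $a_2^+$. Here $\cS(e)\simeq M$, $\cc(e)\simeq\fsl_3$, and $C(e)$ has a dense orbit in $\cS(e)$. The group $C(e)$ has two components, and the second one acts on $\cc(e)$ by outer automorphisms.
\end{itemize}

\smallskip
{\bf (C)} The tables of \cite{CM,LS} give the following. In $E_6$, for $e$ of type $A_2$, we have $\cc(e)=\fsl_3\oplus\fsl_3$; the group $C(e)$ has two components, and the second one interchanges the ideals. For $e$ of type $A_2+2A_1$ the image of $C(e)$ in the adjoint group is connected. In $E_7$ the reductive centralizer of $A_4+A_1$ has abelian Lie algebra.

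In (B3) and (B4) the derived group of $Z_G(h)$ is $\SL_5\times\SL_3$, $\Sp_6$, $\SL_8$ or $\SL_7$. Hence every elementary abelian $2$-subgroup of $Z_G(h)$ lies in a torus of $Z_G(h)$ \cite{St}. In (B3) the algebra $\cc(e)\simeq\fsl_2$ acts irreducibly on $\CC^5$ and on $\CC^3$; it is the generic stabilizer in $\Lambda^2\CC^5\otimes\CC^3$, see \cite{SK}. So in this case $C(e)^\circ\simeq\PGL_2$.

\vskip 2ex
Facts (B2) and (B3) are local. The next lemma makes them global and equivariant.

\begin{lemma}\label{cone}
Let $N$ be $\CC^4$ or $M$, and let $\Delta$ be a finite group of linear automorphisms of this cone acting freely on $N\setminus0$. Suppose that the germ of $\cS(e)$ at $e$ is isomorphic to that of $N/\Delta$ at the vertex. Then there is an isomorphism $\cS(e)\simeq N/\Delta$ under which the action of $\CC^*\times C(e)$ comes from linear automorphisms of $N$ normalizing $\Delta$.
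\end{lemma}

\begin{pf}
The manifold $N\setminus0$ is simply connected. Because of the contraction, $\cS(e)$ is normal and $\cS(e)\setminus e$ is smooth with fundamental group $\Delta$. Let $N'$ be the normalization of $\cS(e)$ in the universal covering of $\cS(e)\setminus e$. The lifts of the elements of $\CC^*\times C(e)$ form a reductive group $R\supset\Delta$ acting on $N'$. It fixes the point over $e$, where the completed local ring is isomorphic to the completion of $\CC[N]$.

The automorphism group of this completion is the semidirect product of the group of linear automorphisms of $N$ and a pro-unipotent group. A reductive group has no first cohomology in a pro-unipotent group, so after a formal change of coordinates $R$ acts linearly. The resulting action of $\Delta$ is its action on the tangent cone, that is, the given one. Finally, both $\CC[N']$ and $\CC[N]$ are the span of the eigenvectors of the contracting torus in the completed ring. Hence $N'\simeq N$ equivariantly.
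\end{pf}

\section{Reduction of orbit}

\subsection{Parabolic step}
The following well-known statement is the general form of the step used in \cite{B1}.

\begin{proposition}\label{parab}
If $\cO$ is birationally induced from $\cO_\fl$, then $\cO\approx\CC^{2\dim\fu}\times\cO_\fl$.
\end{proposition}

\begin{pf}
The variety $Z=\cO\cap(\overline\cO_\fl+\fu)$ is a single $P$-orbit, and the action map $U^-\times Z\to\cO$ is birational. For $x\in Z$ and $a,b\in\operatorname{Lie}P$ the number $\la x,[a,b]\ra$ depends only on the $\fl$-components. So $\omega|_Z$ is the pull-back of the form of $\cO_\fl$. For $g\in U^-$ the form $\la x,g^{-1}dg\ra$ involves only the $\fu$-component of $x$, and it is the tautological form of $T^*U^-=U^-\times\fu$. It remains to apply (\ref{pull}).
\end{pf}

\subsection{Root step}
From now on $\cO$ is nilpotent.

\begin{definition}
The orbit $\cO$ is \emph{reduced to $(e,\Gamma)$} if $\Gamma$ is a finite group with a homomorphism to $C(e)$, and
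$$\cO\approx\big(T^*Y\times X(e)\big)/\Gamma$$
for some irreducible generically free $\Gamma$-variety $Y$ with rational quotient $Y/\Gamma$.
\end{definition}

Every orbit is reduced to $(0,1)$, with $Y$ a point. If $\cO$ is reduced to $(e,\Gamma)$ with $e\in\cO$, then $X(e)$ is a point and $\cO\approx T^*(Y/\Gamma)$ is standard.

\begin{lemma}\label{untwist}
Let $\Gamma$ act generically freely on $Y$ and symplectically on $X$. Let it act on a symplectic variety $W$ through a Hamiltonian action of $H=\GL_m$ or $\Sp_{2m}$. Then
$$(T^*Y\times X\times W)/\Gamma\approx(T^*Y\times X)/\Gamma\times W.$$
\end{lemma}

\begin{pf}
Take $u:Y\dashrightarrow H$ with $u(\gamma y)=\gamma u(y)$. The form $u^{-1}du$ is $\Gamma$-invariant. For $\eta\in T_y^*Y$ put
$$(\eta,w)\mapsto\big(\eta+\la\mu(w),u^{-1}du\ra,\ u(y)w\big).$$
By (\ref{pull}) this birational map of $T^*Y\times W$ is symplectic. It transforms the action of $\Gamma$ which is trivial on $W$ into the given one.
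\end{pf}

Denote by $R_m$ the irreducible $\fsl_2$-module of dimension $m+1$. A \emph{long root triple} is an $\fsl_2$-triple conjugate to that of the highest root of $\g$. Its semisimple element has eigenvalues $0,\pm1$ on $\g$, apart from two simple eigenvalues $\pm2$.

\begin{proposition}\label{step}
Let $\cO$ be reduced to $(e,\Gamma)$. Let $(e_i,h_i,f_i)$, $1\le i\le r$, be long root triples lying in distinct simple ideals of $\cc(e)$, such that $\Gamma$ permutes the pairs $(\CC e_i,h_i)$. Let $(e'',h'',f'')$ be their sum, and put $e'=e+e''$, $h'=h+h''$. Assume that
\begin{itemize}
\item[(i)] $e'\in\overline\cO$;
\item[(ii)] under the commuting triples of $e$ and $e''$, every constituent $R_m\otimes R_n$ of $\g$ with $m>0$ has $n\le m$.
\end{itemize}
Let $T=(\CC^*)^r$ act through the cocharacters $h_i$, and let $\Gamma'$ be the stabilizer of $e''$ in $\Gamma\ltimes T$. Then $\cO$ is reduced to $(e',\Gamma')$.
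\end{proposition}

\begin{pf}
The group $\Gamma'$ is an extension of $\Gamma$ by $\{\pm1\}^r$. It fixes both triples, so it maps to $C(e')$. Write $\cc=\cc(e)$ and $\g^f=\cc\oplus\g^f_-$, where $\g^f_-$ has negative $h$-degrees. Put
$$D=\cc^{f''}\oplus\g^f_-,\qquad X'=\cO\cap(e'+D)\subset X(e).$$

We first identify $X'$ with $X(e')$. Realize $R_m\otimes R_n$ as $\CC[x,y]/(x^{m+1},y^{n+1})$, with $e'$ acting as $x+y$. The cokernel of $e'$ has the basis $1,y,\dots,y^{\min(m,n)}$. So (ii) implies that $D$ is a complement to $[\g,e']$. It is graded by $h'$.

Let $\g'_j$ be the grading by $h'$ and let $N=\exp\g'_{\le-2}$. For any graded complement $D$, the action map
$$N\times(e'+D)\to e'+\g'_{\le0}$$
is an isomorphism. Indeed, it is equivariant for contracting actions of $\CC^*$, and its differential at the fixed point is bijective (compare \cite[Lemma 2.1]{GG}). For $s\in e'+D$ and $g\in N$ the form $\la s,g^{-1}dg\ra=\la e',g^{-1}dg\ra$ is closed. By (\ref{pull}), both $X'$ and $X(e')$ are thus identified symplectically with $(\cO\cap(e'+\g'_{\le0}))/N$. The identification is $\Gamma'$-equivariant, and $X'$ is nonempty by (i).

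Now grade $\cc$ by $h''$. The spaces $\cc_2$ and $\cc_{-2}$ are spanned by the $e_i$ and the $f_i$. Put $W=\cc_{-1}$, and consider the group $B=T\ltimes\exp\cc_{<0}$ with the coordinates
$$g=\exp(z)\,t\,\exp(w),\qquad z\in\cc_{-2},\ t\in T,\ w\in W.$$
Take an element of $\cc$ whose $e_i$-coordinates are all nonzero. The torus $T$ makes them equal to one, in $2^r$ ways. Then a unique element of $\exp\cc_{<0}$ removes the components in $\cc_1$ and along the $h_i$, which brings the element into $e''+\cc^{f''}$. Hence $B\times X'\to X(e)$ is a $\{\pm1\}^r$-covering of a nonempty $\Gamma$-stable open subset. This subset is dense, because $(T^*Y\times X(e))/\Gamma$ is irreducible.

For $s\in X'$ the restriction of $\la s,\cdot\ra$ to $\operatorname{Lie}B$ is $\la e'',\cdot\ra$. Therefore
\begin{equation}\label{heis}
\la s,g^{-1}dg\ra=\la te'',dz\ra-\tfrac12\la e'',[w,dw]\ra .
\end{equation}
There is no term with $dt$, since $[w,[w,h_i]]=0$. The map $t\mapsto te''$ is \'etale onto an open subset of $\cc_2$, and $\cc_{-2}$ is dual to $\cc_2$. So by (\ref{pull}) and (\ref{heis}) we have $B\times X'=T^*T\times W\times X'$ as symplectic manifolds.

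Let $\gamma'\in\Gamma'$, with image $\gamma\in\Gamma$, act by
$$(\eta,g,s)\mapsto(\gamma\eta,\ \gamma g\gamma'^{-1},\ \gamma's).$$
This action is linear on $W$. On $T^*T$ it is the cotangent lift of $t\mapsto\gamma t\gamma'^{-1}$. It covers the action of $\Gamma$ on $T^*Y\times X(e)$, and so
$$\cO\approx\big(T^*(Y\times T)\times W\times X(e')\big)/\Gamma'.$$
The group $\Gamma'$ acts generically freely on $Y\times T$. The quotient is birational to $(Y\times\cc_2)/\Gamma$, which is rational by the no-name lemma. By Lemma~\ref{untwist} we may make the action on $W$ trivial. Then $W$ is absorbed in the cotangent bundle by multiplying the base by an affine space.
\end{pf}

\begin{theorem}\label{orth}
In any simple Lie algebra, the orbit of a sum of root vectors $e_{\beta_1}+\dots+e_{\beta_k}$ of pairwise orthogonal long roots is standard.
\end{theorem}

\begin{pf}
The triples of these roots commute. Add them one at a time, using Proposition~\ref{step} with $r=1$. After $j$ steps $\Gamma=\{\pm1\}^j$ acts through the elements $\beta_i^\vee(-1)$, $i\le j$, which fix the next triple. This triple lies in one simple ideal of $\cc(e)$, because its eigenvalue $2$ is simple. Condition (ii) holds because $n\le1$ whenever $m>0$. Condition (i) holds because the Cartan subgroup scales the root vectors independently. After $k$ steps $e\in\cO$.
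\end{pf}

\begin{note}\label{partial}
The same proof reduces any orbit whose closure contains $e=e_{\beta_1}+\dots+e_{\beta_k}$ to $(e,\{\pm1\}^k)$. The base $Y$ is the product of an affine space and $(\CC^*)^k$, on which $\Gamma$ acts by changes of sign.
\end{note}

\subsection{Three more orbits}

\begin{proposition}\label{three}
The orbits $\tilde A_1$ of $G_2$, $2A_2+A_1$ of $E_6$, and $(3^3,2^2,1)$ of $\fso_{14}$ are standard.
\end{proposition}

\begin{pf}
\emph{The case of $G_2$.} One step reduces $\cO$ to $e$ of type $A_1$. By (B1), $X(e)=\CC^2\setminus0$, and $\Gamma$ acts through $\SL_2$. An $\SL_2$-invariant symplectic form on it is constant. Apply Lemma~\ref{untwist}.

\emph{The case of $E_6$.} The sum of the root vectors of four orthogonal roots of a subsystem $D_4$ has Jordan type $(3^2,1^2)$ in $\fso_8$, so its label is $A_2$. Thus $\cO$ is reduced to $(e,\Gamma)$ with $e$ of type $A_2$ and $\Gamma=\{\pm1\}^4$.

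Let $\Gamma_0\subset\Gamma$ be the subgroup preserving both ideals of $\cc(e)=\fsl_3\oplus\fsl_3$. By (C) it acts on each of them through a $2$-subgroup of $\PGL_3$. This subgroup lifts to an abelian subgroup of $\SL_3$, so it is diagonalizable. Choose a root triple of the first ideal adapted to the diagonal form. If $\Gamma\ne\Gamma_0$, take as the second triple its image under an element of $\Gamma\setminus\Gamma_0$. Otherwise choose the second triple in the same way as the first.

Under the subalgebra of type $3A_2$, the algebra $\g$ is the sum of this subalgebra, of $\CC^3\otimes\CC^3\otimes\CC^3$, and of the dual module. The element $e$ is regular in the first factor $A_2$. Hence a constituent with $m>0$ has either $n=0$, or $m=2$ and $n\le2$. The element $e'$ has type $A_2+2A_1$ and lies in $\overline\cO$. So Proposition~\ref{step} applies with $r=2$.

By (B2) and Lemma~\ref{cone}, $\cS(e')=\CC^4/\mu_3$, with linear actions of $\CC^*$ and $C(e')$. The form $\omega$ lifts to $\CC^4\setminus0$ and extends to a symplectic form on $\CC^4$. By the equivariant formal Darboux theorem we may assume that it is constant. The required change of coordinates commutes with the contraction, so it is polynomial.

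Now $\CC^4=\Lambda\oplus\Lambda^*$, where $\Lambda$ is an eigenspace of $\mu_3$. By (C) the group $C(e')$ acts through a connected group, hence through $\GL(\Lambda)/\mu_3$. The map $g\mapsto g\det g$ identifies the last group with $\GL_2$. Lemma~\ref{untwist} shows that $\cO$ is, birationally, the product of a standard variety and $\CC^4/\mu_3\approx T^*(\Lambda/\mu_3)$. The surface $\Lambda/\mu_3$ is rational.

\emph{The case of $\fso_{14}$.} Use the six roots $\epsilon_{2i-1}\pm\epsilon_{2i}$, $i=1,2,3$. They reduce $\cO$ to $e$ of Jordan type $(3^3,1^5)$, with $\Gamma=\{\pm1\}^6$ and $Y$ as in Note~\ref{partial}. The group $\Gamma$ acts on the sum $\CC^5$ of the blocks of size one by all changes of sign of three orthonormal basis vectors. It acts trivially on their orthogonal complement.

The codimension of $Ge$ in $\overline\cO$ is four. So $e+\cO_{\min}(\fso_5)$ is a $\Gamma$-stable open subset of $X(e)$, and hence it is dense. Since $\fso_5=\mathfrak{sp}_4$, we have $\cO_{\min}(\fso_5)\approx\CC^4/\{\pm1\}\approx T^*Q$, where $Q=\CC^2/\{\pm1\}$ is the cone $x_1^2+x_2^2+x_3^2=0$. This is equivariant for the Levi subgroup $\SO_3\times\CC^*$ of $\SO_5$, and $\Gamma$ acts on $Q$ by changing the signs of the $x_i$.

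Thus $\cO\approx T^*((Y\times Q)/\Gamma)$. The quotient of $Y$ by the kernel of $\Gamma\to\{\pm1\}^3$ is birationally a linear representation of $\{\pm1\}^3$. The latter group acts generically freely on $Q$, and the quotient is a plane. So $(Y\times Q)/\Gamma$ is rational by the no-name lemma.
\end{pf}

\section{Degeneration of orbit}

\subsection{Rulings}
A \emph{symplectic field} over a field $k$ of characteristic zero is the function field $K$ of a geometrically irreducible symplectic $k$-variety. Let its dimension be $2n$. For $\varphi\in K$ put $\ad\varphi=\{\varphi,\cdot\}$. For a subfield $E$, let $N(E)$ be the ring of elements of $K$ on which every $\ad\varphi$, $\varphi\in E$, acts nilpotently.

\begin{definition}
A \emph{ruling} of $K$ is a subfield $E\supset k$ of transcendence degree $n$, algebraically closed in $K$, such that $\{E,E\}=0$ and $K$ is the field of fractions of $N(E)$. A variety is \emph{ruled} if its symplectic field has a ruling.
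\end{definition}

A cotangent bundle $T^*Y$ is ruled by $k(Y)$. In particular, standard varieties are ruled.

Let $E$ be a ruling with a transcendence basis $q_1,\dots,q_n$. The derivations $\ad q_i$ commute and are linearly independent over $K$. Their common kernel is therefore $E$. Every $\ad\varphi$, $\varphi\in E$, is an $E$-linear combination of them. They are locally nilpotent on $N(E)$, so they make $K$ the function field of a $\mathbb G_a^n$-torsor over $E$. Such a torsor is trivial. Hence there are $p_1,\dots,p_n$ with
\begin{equation}\label{normal}
K=E(p_1,\dots,p_n),\qquad\{p_i,q_j\}=\delta_{ij},\qquad\omega=\sum dp_i\wedge dq_i+\beta,
\end{equation}
where $\beta\in\Omega^2_{E/k}$. The second condition determines each $p_i$ up to an element of $E$.

Rulings are preserved by extension of the field $k$. If a finite group of Poisson automorphisms preserves $k$ and $E$, then the invariants of $E$ form a ruling of the invariants of $K$. Indeed, the invariants of $K$ are the fractions of the invariants of $N(E)$.

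\begin{lemma}\label{limit}
Let $R$ be a discrete valuation ring of $K$ with a uniformizer in $k$, such that $\{R,R\}\subset R$. Suppose that the induced bracket makes the residue field $\bar K$ a symplectic field over $\bar k$ of the same dimension $2n$. If $E$ is a ruling of $K$, then the algebraic closure of $\bar E$ in $\bar K$ is a ruling of $\bar K$. It is stable under the automorphisms induced by those preserving $R$ and $E$.
\end{lemma}

Here the bar denotes the residue field, also for the subfields $k$ and $E$.

\begin{pf}
Transcendence degrees do not increase under passage to residue fields. So the degrees of $\bar E/\bar k$ and of $\bar K/\bar E$ are at most $n$, and hence both equal $n$. Clearly $\{\bar E,\bar E\}=0$.

A unit of $R$ is a ratio of two elements of $N(E)$. Multiplying both by a power of the uniformizer, we may assume that they are units. Their residues lie in $N(\bar E)$. Thus $\bar K$ is the field of fractions of $N(\bar E)$. Passing to the algebraic closure of $\bar E$ changes neither the commutativity nor the ring $N(\bar E)$. The last assertion is clear.
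\end{pf}

\begin{corollary}\label{flow}
Let $\mathbb G_a$ or $\mathbb G_m$ act on $K$ by birational transformations $\phi_c$ which multiply $\omega$ by constants. Suppose that $K$ has a ruling stable under a set of automorphisms commuting with the $\phi_c$. Then it has a ruling stable under this set and under all the $\phi_c$.
\end{corollary}

\begin{pf}
Let $s$ be a variable. Apply Lemma~\ref{limit} to the ruling $\phi_s(E(s))$ of $K(s)$ over $k(s)$, and to the valuation at $s=\infty$. This ruling is stable under $\phi_c$ combined with the substitution $s\mapsto s-c$, respectively $s\mapsto s/c$. The substitution preserves the valuation and acts trivially on the residue field $K$.
\end{pf}

\begin{proposition}\label{cancel}
Let $A$ be a finite subgroup of a torus $\TT$, acting symplectically on an irreducible symplectic variety $S$. If $(T^*\TT\times S)/A$ is ruled, then $S$ has an $A$-stable ruling. In particular, if $\CC^{2k}\times S$ is ruled, then so is $S$.
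\end{proposition}

\begin{pf}
Let $K$ be the field of $(T^*\TT\times S)/A$. Let $\chi_1,\dots,\chi_r$ be a basis of characters of $\TT/A$. The Hamiltonians $\chi_i$ and $\chi_i^2$ generate commuting actions of $\mathbb G_a$, by translations in the cotangent fibers. By Corollary~\ref{flow} there is a ruling $E$ stable under all of them.

Then $E$ is stable under $\ad\chi_i$ and under $\ad\chi_i^2=2\chi_i\ad\chi_i$. If $\{\chi_i,E\}=0$, then $\chi_i\in E$. Otherwise $\chi_i$ is a ratio of two elements of $E$. So $E$ contains $F=\CC(\TT/A)$.

The centralizer of $F$ in $K$ is $\CC(\TT\times S)^A$. Apply (\ref{normal}) with $q_i=\chi_i$ for $i\le r$. It shows that this centralizer is $E(p_{r+1},\dots,p_n)$, so that $E$ is its ruling over $F$. Extending the constants, we get an $A$-stable ruling of $\CC(\TT\times S)$ over $\CC(\TT)$.

Let $t_1,\dots,t_r$ be a basis of characters of $\TT$. The group $A$ multiplies them by constants, so it preserves the valuations at $t_i=0$. Applying Lemma~\ref{limit} to these valuations one after another, we obtain an $A$-stable ruling of $\CC(S)$.
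\end{pf}

\subsection{Passage to a slice}

\begin{theorem}\label{local}
Let $\cO$ be a nilpotent orbit and let $e\in\overline\cO$ be such that $\cS(e)$ is irreducible. Let $T\subset Z_G(h)$ be a torus such that $A=T\cap C(e)$ is finite. If $\cO$ is ruled, then $X(e)$ has an $A$-stable ruling.
\end{theorem}

\begin{pf}
The stabilizer of $e$ in $T$ is $A$. So $\ft$ is embedded in the symplectic space $\g/\g^e$, which carries the form $\la e,[\ ,\ ]\ra$, and it is isotropic there. Choose an $A$-stable decomposition
$$\g=\g^e\oplus\ft\oplus U\oplus W,$$
where $U$ is isotropic and dual to $\ft$, and $W$ is orthogonal to $\ft\oplus U$. Consider the map
$$\Phi(t,u,w,s)=t\exp(u+w)\,s,\qquad s\in e+\g^f.$$
It is invariant under the action $(t,u,w,s)\mapsto(ta^{-1},au,aw,as)$ of $A$. Its differential is bijective along $T\times0\times0\times e$. Hence it identifies the formal neighbourhood of $Te=T/A$ in $\overline\cO$ with its formal neighbourhood in
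$$Z=(T\times U\times W\times\cS(e))/A.$$

Give the coordinates on $T,W,U$ the weights $0,1,2$, and grade the functions on $\cS(e)$ by the contraction. Put
$$\Phi_\varepsilon(t,u,w,s)=\Phi(t,\varepsilon^2u,\varepsilon w,\varepsilon*s).$$
Then $\Phi_\varepsilon^*$ expands a regular function in its weighted homogeneous terms. Terms of different weights cannot cancel. So we get an embedding of $\CC(\cO)(\varepsilon)$ in $\CC(Z)((\varepsilon))$, and thereby a discrete valuation with uniformizer $\varepsilon$.

A homogeneous regular function on $Z$ can be approximated, modulo any power of the ideal of $Te$, by a rational function on $\overline\cO$ which is regular at the generic point of $Te$. So it is a leading term. Hence the residue field is the whole of $\CC(Z)$.

Let us compute the form. Put $g=t\exp v$, $v=\varepsilon w+\varepsilon^2u$, and $\tau=t^{-1}dt$. Then
$$g^{-1}dg=\tau-[v,\tau]+\tfrac12[v,[v,\tau]]+dv-\tfrac12[v,dv]+O(\varepsilon^3).$$
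Also $\varepsilon*s=e+\varepsilon^2s_0+O(\varepsilon^3)$, where $s_0$ is the component of $s-e$ in $\cc(e)$. The forms $\la e,\tau\ra$ and $\la e,dv\ra$ are closed, and $\la e,[w,\tau]\ra=0$. Define $\mu\in\ft^*$ by
$$\mu(a)=-\la e,[u,a]\ra+\tfrac12\la e,[w,[w,a]]\ra+\la s_0,a\ra .$$
Formula (\ref{pull}) gives
$$\varepsilon^{-2}\Phi_\varepsilon^*\omega=\omega_{X(e)}-d\mu(\tau)+\tfrac12d\la e,[w,dw]\ra+O(\varepsilon).$$
The function $\mu$ is $A$-invariant and can replace $u$ as a coordinate. So the leading term is the symplectic form of $(T^*T\times W\times X(e))/A$.

By Lemma~\ref{limit}, applied to the form $\varepsilon^{-2}\omega$ over $\CC(\varepsilon)$, this variety is ruled. Since $A$ is abelian, $W$ has a Darboux basis consisting of eigenvectors. Thus $W\approx T^*T_W$ for a torus $T_W$ on which $A$ acts by translations. Apply Proposition~\ref{cancel} with $\TT=T\times T_W$.
\end{pf}

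\section{Matrix representation}

\subsection{Auxiliary cone $M/\iota$}
Write a point of $M$ as $x=vw^T$, where $v,w$ are columns with $w^Tv=0$. Then $M\setminus0$ is the complement of the zero section in $T^*\PP^2$. Up to a constant factor its symplectic form is $d\theta$, where $\theta=w^Tdv$.

\begin{lemma}\label{unique}
A symplectic form on $M\setminus0$ which is homogeneous under dilations is proportional to $d\theta$.
\end{lemma}

\begin{pf}
Invertible functions on $M\setminus0$ are constant. So the square of the form is proportional to $(d\theta)^2$, and the form has weight one. It is then the differential of its contraction with the Euler field. This contraction extends to $T^*\PP^2$, has weight one, and vanishes on the Euler field. Locally it is $\sum a_{ij}(q)p_i\,dq_j$, so it is given by an endomorphism of the tangent bundle of $\PP^2$. Every such endomorphism is scalar.
\end{pf}

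Put $y=x+x^T=vw^T+wv^T$. This symmetric matrix is traceless and degenerate, and it determines the unordered pair of lines $\CC v$, $\CC w$. So the quotient of $M/\iota$ by dilations is birational to the cubic threefold
$$Z=\{[y]:\ y=y^T,\ \operatorname{tr}y=0,\ \det y=0\}\subset\PP^4 .$$
The equation $\theta=0$ defines a contact structure on an open subset of $Z$. From $yv=(v^Tv)w$ and $yw=(w^Tw)v$ we get
$$v^T[y,dy]\,w=4(v^Tv)(w^Tw)\,\theta .$$
The matrix $[y,dy]$ is skew-symmetric, and the image of $y$ is spanned by $v$ and $w$. Hence a Legendrian curve $y(\tau)$ satisfies
\begin{equation}\label{leg}
\det y=0,\qquad y\,[y,\dot y]\,y=0 .
\end{equation}
These equations are not affected by multiplication of $y$ by a function of $\tau$.

Let $\alpha,\beta$ be independent variables and put $F=\CC(\alpha^2,\beta^2)$. Identify $\V$ with the Galois group of $\CC(\alpha,\beta)/F$, and use it to twist $M/\iota$ and $Z$. The twisted threefold $Z_F$ is the cubic $\det y=0$ in the projectivization of the $F$-space $\mathcal Y$ of traceless symmetric matrices with
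$$y_{ii}\in F,\qquad y_{13}\in\alpha F,\qquad y_{23}\in\beta F,\qquad y_{12}\in\alpha\beta F.$$
The map $y\mapsto\ker y$ identifies the matrices of rank two in $Z_F$ with an open subset of the projectivization of a rank two vector bundle over $\PP^2_F$. In particular, $Z_F$ is $F$-rational.

Define a monomial valuation by $\val\alpha=1$, $\val\beta=\sqrt2$. A nonzero $y\in\mathcal Y$ has a leading term $\alpha^i\beta^jm$, with $m$ a constant matrix. If $i,j$ are both even, then $m$ is diagonal, and we say that $y$ has \emph{diagonal type}. Otherwise $m$ has just one pair of nonzero entries, which are off the diagonal and whose position is determined by the parities of $i,j$. We then say that $y$ has \emph{off-diagonal type}.

The type depends only on $[y]$, and it is locally constant in the topology of the valuation. Both types occur at points of rank two:
$$\begin{pmatrix}1&0&0\\0&-1&0\\0&0&0\end{pmatrix},\qquad
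\begin{pmatrix}0&\alpha\beta&0\\\alpha\beta&0&0\\0&0&0\end{pmatrix}.$$
A nonempty open subset of $F^3$ is Zariski dense. So the $F$-points of either type are Zariski dense in $Z_F$.

\begin{lemma}\label{newton}
Let $y(\tau)=\sum y_k\tau^k$ be a nonzero polynomial with coefficients in $\mathcal Y$ which satisfies \eqref{leg}. Then its lowest and highest nonzero coefficients have the same type.
\end{lemma}

\begin{pf}
Consider the lower convex hull of the points $(k,\val y_k)$. It suffices to prove that the two ends of each edge have the same type.

Let $\alpha^{i_k}\beta^{j_k}m_k$ be the leading terms of the coefficients lying on an edge. Their sum $\sum\alpha^{i_k}\beta^{j_k}m_k\tau^k$ is the initial form of $y$ for a suitable weight of $\tau$. The equations (\ref{leg}) are homogeneous in $y$, and $\tau\,d/d\tau$ preserves weights. So the initial form satisfies (\ref{leg}), and so does $m(\tau)=\sum m_k\tau^k$.

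The numbers $1$ and $\sqrt2$ are linearly independent over $\mathbb Q$. Hence the integer points $(k,i_k,j_k)$ lie on a straight line, and $(i_k,j_k)$ takes at most two values modulo $2$.

Suppose that one end has diagonal type and the other has its nonzero entries in the positions $12$ and $21$; the other positions are symmetric. Then $m_{13}=m_{23}=0$ identically, and
$$0=\det m=m_{33}(m_{11}m_{22}-m_{12}^2).$$
The extreme power of $\tau$ at the off-diagonal end occurs in $m_{12}$ only. So the second factor is not zero, and $m_{33}=0$. Thus $m$ is reduced to the block
$$\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad a^2+b^2\ne0 .$$
One extreme power of $\tau$ occurs in $a$ only and the other in $b$ only, so $b/a$ is not constant. But for this block
$$m[m,\dot m]m=-2(a^2+b^2)(a\dot b-b\dot a)\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
which contradicts (\ref{leg}).
\end{pf}

\begin{theorem}\label{core}
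The cone $M/\iota$ has no $\V$-stable ruling. The cone $M$ has no ruling stable under $\V$ and $\iota$.
\end{theorem}

\begin{pf}
The second assertion follows from the first by taking $\iota$-invariants.

Suppose that $M/\iota$ has a $\V$-stable ruling. Extend the constants to $\CC(\alpha,\beta)$ and take $\V$-invariants. We obtain a ruling $E$ of the function field $K$ of the twisted cone over $F$. By Corollary~\ref{flow} we may assume that $E$ is stable under dilations.

We have $K=K_0(u)$, where $K_0=F(Z_F)$ and $u$ has degree one. A subfield stable under dilations is generated by homogeneous elements. Put $E_0=E\cap K_0$. Then either $E=E_0$, or $E=E_0(q_2)$ with $q_2$ homogeneous of some degree $l\neq0$. In both cases $E$ has a transcendence basis $q_1,q_2$ of degrees $0,l$, where $l=0$ in the first case.

In (\ref{normal}) we may take $p_1,p_2$ homogeneous of degrees $1,1-l$. Indeed, the components of these degrees in their Laurent expansions in $u$ satisfy the same equations $\{p_i,q_j\}=\delta_{ij}$. The closed form $\beta$ of (\ref{normal}) then has weight one. So it is the differential of its contraction with the Euler field, and it can be absorbed in the $p_i$. Put $r=p_2q_2$. Contracting $\omega=dp_1\wedge dq_1+dr\wedge d\log q_2$ with the Euler field, we find
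$$\theta=p_1\,dq_1+r\,d\log(q_2r^{-l}).$$
The field $E'=E_0(q_2r^{-l})$ lies in $K_0$. We have $K=E'(p_1,r)$, and so $K_0=E'(p_1/r)$. This means that $Z_F$ is birational, as a contact variety, to the variety $\PP(T^*Y)$ of contact elements of a smooth $F$-surface $Y$ with function field $E'$.

Choose an open subset $\Omega\subset Z_F$ which is embedded both in $\PP(T^*Y)$ and in the affine space $\mathbb A^3_F$. Take $F$-points $z_0,z_1\in\Omega$ of different types. There is a polynomial curve in $\mathbb A^3_F$ which passes through $z_0$ and $z_1$ with prescribed velocities. Prescribe them to lie in the contact planes, but not to be tangent to the fibers over $Y$.

The projection of this curve to $Y$ is immersed at the two marked points, and its tangent lines there are the contact elements $z_0$ and $z_1$. So the lift of the projection by its tangent lines is a Legendrian curve $\PP^1_F\to Z_F$ through $z_0$ and $z_1$. Place the marked points at $\tau=0,\infty$ and clear the denominators. We get a polynomial $y(\tau)$ satisfying (\ref{leg}) whose extreme coefficients represent $z_0$ and $z_1$. This contradicts Lemma~\ref{newton}.
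\end{pf}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $\cO$ be a coadjoint orbit of an exceptional complex simple group $G$.
\begin{itemize}
\item[(a)] If the rigid part of $\cO$ has no factor from columns {\rm II} and {\rm III} of the table, then $\cO$ has birational Darboux coordinates.
\item[(b)] If the rigid part has a factor from column {\rm II}, then no product $\cO\times\CC^{2k}$ is birationally symplectomorphic to a cotangent bundle. In particular, $\cO$ has no birational Darboux coordinates.
\end{itemize}
Consequently, all coadjoint orbits of $G$ have birational Darboux coordinates if and only if $G$ has type $G_2$ or $E_6$.
\end{theorem}

\begin{pf}
(a) By Proposition~\ref{parab} it suffices to treat the simple factors of the rigid part. The classical factors of a Levi subalgebra of $\g$ have type $A$, or are among $\mathfrak{sp}_6$ and $\fso_N$, $N=5,7,8,10,12,14$. In type $A$ the orbit is zero.

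By (A), a birationally rigid orbit of $\mathfrak{sp}_6$ has parts at most $2$. So it is the orbit of a sum of long root vectors. For the listed $\fso_N$ the partition is $(3^a,2^{2b},1^c)$, where $b,c\ge1$ if $a\ge1$. A pair of blocks $(3,1)$ is the sum of two orthogonal long root vectors, and a pair $(2,2)$ is one such vector. Thus Theorem~\ref{orth} applies whenever $c\ge a$. The only partition left is $(3^3,2^2,1)$, which is covered by Proposition~\ref{three}.

Consider column I. The orbits $kA_1$ are covered by Theorem~\ref{orth}. So are $\tilde A_1$ and $A_1+\tilde A_1$ in $F_4$, which are sums of two and of three orthogonal long root vectors. So are the orbits $A_2+kA_1$ in $E_7$ and $E_8$: take four orthogonal roots of a subsystem $D_4$, and $k$ pairwise orthogonal roots orthogonal to this subsystem. The two remaining orbits are covered by Proposition~\ref{three}.

(b) By Propositions~\ref{parab} and~\ref{cancel} it suffices to prove that an orbit $\cO$ of column II is not ruled. Take $e$ as in (B3) or (B4), and apply Lemma~\ref{cone}. The group of linear automorphisms of $M$ is $\CC^*\times\Aut(\fsl_3)$.

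In case (B3) we have $\cS(e)=M/\iota$. The group $C(e)^\circ\simeq\PGL_2$ acts nontrivially on it, because by (C) the stabilizer of a point of $\cO$ contains no $\PGL_2$. The identity component of the centralizer of $\iota$ is $\CC^*\times\SO_3$. So $C(e)^\circ$ acts as $\SO_3$, and the contraction acts by dilations. By Lemma~\ref{unique} the symplectic form is proportional to $d\theta$. Let $A_0\subset C(e)^\circ$ be the subgroup acting as $\V$.

In case (B4) we have $\cS(e)=M$, and $C(e)^\circ$ acts as $\PGL_3$. Again the contraction acts by dilations, and the form is proportional to $d\theta$. The group $C(e)$ preserves the form, so it maps to $\Aut(\fsl_3)$. By (B4) this map is onto, and its kernel has order $1$ or $3$. Let $A_0$ be a Sylow $2$-subgroup of the preimage of $\V\times\{1,\iota\}$. It maps isomorphically onto this group.

In both cases $A_0$ is an elementary abelian $2$-group with no nonzero fixed vectors in $\cc(e)$. By (C) it lies in a torus $T\subset Z_G(h)$. The group $T\cap C(e)$ centralizes $A_0$, so it is finite. If $\cO$ were ruled, Theorem~\ref{local} would give an $A_0$-stable ruling of the slice. This contradicts Theorem~\ref{core}.

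Finally, the Levi subalgebras of $G_2$ and $E_6$ have no factors of type $F_4$, $E_7$ or $E_8$, so (a) applies to all their orbits. Column II contains an orbit of each of the other three groups.
\end{pf}

\begin{note}
Theorem~\ref{main} leaves open the orbits whose rigid part has a factor from column {\rm III}. We make no claim about them in either direction.
\end{note}

\section{Examples}

\begin{example}
The eight-dimensional orbit $\tilde A_1$ of $G_2$.
\end{example}
This orbit is birationally rigid, so the parabolic step gives nothing. Let $(e,h,f)$ be the triple of the highest root, with $\la e,f\ra=1$. A general point of the orbit is
$$x=\exp(zf)\,t^{h}\exp(w)\,s(v),$$
where $w$ lies in the four-dimensional space $\g_{-1}$, and $s:\CC^2\setminus0\to X(e)$ is the isomorphism (B1). The parameters $(t,w,v)$ are defined up to a common sign. Let $a_i,b_i$, $i=1,2,3$, be linear Darboux coordinates on $\g_{-1}\oplus\CC^2$. By (\ref{pull}) and (\ref{heis}),
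$$\omega=dz\wedge d(t^2)+\sum_{i=1}^3 db_i\wedge da_i .$$
The functions
$$q_0=t^2,\qquad q_i=ta_i,\qquad p_i=b_i/t,\qquad p_0=z-\frac1{2t^2}\sum_{i=1}^3a_ib_i$$
do not depend on the sign. They generate the function field of the orbit, and $\omega=\sum_{i=0}^3dp_i\wedge dq_i$.

\begin{example}
The groups $F_4$ and $E_7$.
\end{example}
No proper Levi subalgebra of these algebras has a factor of type $F_4$, $E_7$ or $E_8$. So all their non-nilpotent orbits have birational Darboux coordinates. In $F_4$ the same is true of all nilpotent orbits other than $A_2+\tilde A_1$ and $\tilde A_2+A_1$, and the $34$-dimensional orbit $A_2+\tilde A_1$ has no such coordinates. In $E_7$ it is true of all nilpotent orbits other than $A_4+A_1$, $2A_2+A_1$ and $(A_3+A_1)'$, and the $104$-dimensional orbit $A_4+A_1$ has no such coordinates.

\begin{example}
A non-nilpotent orbit of $E_8$.
\end{example}
Let $z$ be a semisimple element whose centralizer is $\mathfrak e_7\oplus\CC$, and let $x\in\mathfrak e_7$ have type $A_4+A_1$. By Proposition~\ref{parab}, the orbit of $z+x$ is birationally the product of $\CC^{114}$ and the $E_7$-orbit of $x$. It is a rational variety of dimension $218$ without birational Darboux coordinates.

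\end{document}
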